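# A short proof of Novikov's stability estimate for the Gel'fand–Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov proved that, in dimension $d=3$, the Dirichlet-to-Neumann map determines a $W^{m,1}$ potential with logarithmic stability of exponent $m-d$. We give an elementary proof for every $d\ge 3$. It uses a geometric series in $\ell^1$, Green's formula and Fourier inversion. The boundary data are tested on one pair of solutions, tuned to the frequency at which the two potentials differ most. A separate example shows that the exponent is optimal for complex-valued potentials.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded domain with $C^2$ boundary, and let $v\in L^\infty(D)$ be real- or complex-valued. Suppose that $0$ is not a Dirichlet eigenvalue of $-\Delta+v$ in $D$. The Dirichlet-to-Neumann map is defined by
$$\Phi_v(u|_{\partial D})=\partial_\nu u|_{\partial D}$$
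for solutions $u\in H^2(D)$ of $-\Delta u+vu=0$. Write $\|v\|_{m,1}=\max_{|J|\le m}\|\partial^Jv\|_{L^1(\mathbb R^d)}$.

**Theorem.** *Let $d\ge3$, let $m>d$ be an integer, and let $N>0$. For $j=1,2$, let $v_j\in W^{m,1}(\mathbb R^d)$ satisfy $\operatorname{supp}v_j\subset D$ and $\|v_j\|_{m,1}\le N$, and suppose that $0$ is not a Dirichlet eigenvalue of $-\Delta+v_j$ in $D$. Put*
$$\delta=\|\Phi_{v_1}-\Phi_{v_2}\|_{L^\infty(\partial D)\to L^\infty(\partial D)},\qquad L=\ln(3+\delta^{-1}).$$
*Then*
$$\|v_1-v_2\|_{L^\infty(D)}\le C(N,D,m)\,L^{-(m-d)}. \tag{1}$$

For $\delta=0$, the right side is read as $0$.

### Earlier work

Logarithmic stability is due to Alessandrini [1]. In the present setting, his method gives the exponent $(m-d)/m$; see [10, Theorem 2.1].

The theorem above is Theorem 2.2 of Novikov [10], where it is stated for $d\ge3$ and proved for $d=3$. That is the only earlier proof of (1) known to me. It passes to Faddeev's scattering amplitude and studies a nonlinear $\bar\partial$-equation for that amplitude, using the reconstruction theory and estimates of [9].

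Later, more direct arguments use the exponential solutions $e^{ik\cdot x}(1+\text{remainder})$ of Sylvester and Uhlmann [11] and absorb the contribution of the remainder.

* Isaev and Novikov [4] obtain the exponent $(m-d)/d$ for $d\ge3$, also at nonzero energies. In [5] they weaken the hypotheses and make the constants explicit for $d=3$, with the same exponent in $L^\infty$.
* Isakov, Nagayasu, Uhlmann and Wang [6] treat $H^s$ potentials with $s>d/2$. They estimate $\|v_1-v_2\|_{H^{-s}}$ with logarithmic exponent $2s-d$.
* Liimatainen, Salo and Trad [7] treat bounded potentials whose difference is, for example, analytic and periodic. They absorb the remainder into the supremum of the low Fourier coefficients. To reach frequencies of size $r$, they take $|k|$ of order $r^{d/2}$.

### What is new

The proof below gives (1) in all dimensions $d\ge3$ and quotes no result from the theory of inverse problems. It rests on two choices.

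1. **We construct the remainder directly as an exponential sum with small coefficients in $\ell^1$.** The hypothesis $m>d$ makes the Fourier coefficients of the potential summable, so the construction is a geometric series. It gives classical solutions with pointwise bounds.
2. **We test only at a frequency $p$ where $|\hat v_1-\hat v_2|$ is largest.** The error is then a combination of other values of $\hat v_1-\hat v_2$, with total weight less than $1/2$. It cannot cancel the main term. So the remainder need not tend to zero, and $|\operatorname{Im}k|=|p|/2+\text{const}$ is enough.

The closest precedent is [6, Lemma 3.1]. The solutions used there could also serve in our Step 2, although (1) is not derived in [6]. That route needs the $H^s$ existence theorem for exponential solutions, Sobolev embedding and product estimates, and a cutoff. Step 1 replaces all of these. No scattering amplitude, Faddeev Green function or $\bar\partial$-equation appears.

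The half-shifted lattice in Step 1 is Hähner's idea [3]. The complex phases in Step 2 are those of [11], and identity (5) is Alessandrini's [1].

## 2. Proof of the theorem

Constants $C$ depend only on $N,D,m$.

We may assume that $\overline D$ lies in the open unit ball. Indeed, replace $D$ by $D/R$ and $v_j(x)$ by $R^2v_j(Rx)$, for a large $R=R(D)$. This multiplies $\delta$ by $R$. It changes $L$ and the norms of the potentials only by factors bounded above and below.

Put $\hat f(\xi)=(2\pi)^{-d}\int e^{-i\xi\cdot x}f(x)\,dx$. Integration by parts gives
$$|\hat v_j(\xi)|\le K(1+|\xi|)^{-m},\qquad K=(1+\sqrt d)^mN. \tag{2}$$
Since $m>d$, the potentials are continuous, and
$$S:=\sup_{y\in\mathbb R^d}\ \sum_{n\in\mathbb Z^d}K(1+|n+y|)^{-m}<\infty .$$
The dot product on $\mathbb C^d$ is taken to be bilinear.

### Step 1. Solutions as exponential sums

**Lemma.** *Let $v$ be $v_1$ or $v_2$. Let $k\in\mathbb C^d$ satisfy $k\cdot k=0$ and $\rho:=|\operatorname{Im}k|\ge6S$. Then there is $u\in C^2(\mathbb R^d)$, solving $-\Delta u+vu=0$ in the unit ball, of the form*
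$$u(x)=e^{ik\cdot x}\Big(1+\sum_{\xi\in\Gamma}a_\xi e^{i\xi\cdot x}\Big),\qquad \sum_{\xi\in\Gamma}|a_\xi|\le\frac15, \tag{3}$$
*where $\Gamma$ is a countable subset of $\mathbb R^d$.*

*Proof.* The unit ball and the bound (2) are invariant under rotations, so we may assume that $\operatorname{Im}k=\rho e_1$. Take $\Gamma=\mathbb Z^d+\frac12e_1$. We have
$$-\Delta e^{i(k+\xi)\cdot x}=\sigma(\xi)e^{i(k+\xi)\cdot x},\qquad \sigma(\xi)=|\xi|^2+2k\cdot\xi,$$
and for $\xi\in\Gamma$,
$$|\sigma(\xi)|\ge|\operatorname{Im}\sigma(\xi)|=2\rho|\xi_1|\ge\rho .$$

Consider the system
$$\sigma(\xi)a_\xi+\hat v(\xi)+\sum_{\eta\in\Gamma}\hat v(\xi-\eta)a_\eta=0,\qquad \xi\in\Gamma. \tag{4}$$
After division by $\sigma(\xi)$, it reads $a=b+Ta$ in $\ell^1(\Gamma)$. Both $\|b\|$ and $\|T\|$ are at most $S/\rho\le1/6$. Hence $a=\sum_{n\ge0}T^nb$ solves it, and $\|a\|\le1/5$. Define $u$ by (3).

By (4), $\sum|\sigma(\xi)a_\xi|<\infty$. Since $|\xi|^2\le2|\sigma(\xi)|+4|k|^2$, also $\sum|\xi|^2|a_\xi|<\infty$. Thus $u\in C^2$, and we may differentiate term by term.

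The functions $e^{i\xi\cdot x}$, $\xi\in\Gamma$, form an orthogonal basis of $L^2([-\pi,\pi]^d)$, and $v$ is supported in this cube. The coefficients of the continuous function $e^{-ik\cdot x}(-\Delta+v)u$ in this basis are exactly the left sides of (4). So this function vanishes on the cube, which contains the unit ball. ∎

### Step 2. One test, at the peak frequency

Let $q=v_1-v_2$. The function $\hat q$ is continuous and tends to zero at infinity, so we can choose $p\in\mathbb R^d$ with
$$|\hat q(p)|=M:=\max_{\mathbb R^d}|\hat q|.$$
Since $d\ge3$, there are orthonormal vectors $\alpha,\beta\in\mathbb R^d$ perpendicular to $p$. Set
$$\rho=6S+\frac{|p|}2,\qquad k_{1,2}=-\frac p2\pm\Big(\sqrt{\rho^2-|p|^2/4}\;\alpha+i\rho\beta\Big).$$
Then $k_j\cdot k_j=0$, $|\operatorname{Im}k_j|=\rho$ and $k_1+k_2=-p$.

Let $u_j$ be the solution given by the lemma for $v_j$ and $k_j$. Multiplying the two series gives
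$$u_1u_2=e^{-ip\cdot x}\Big(1+\sum_n c_ne^{i\xi_n\cdot x}\Big),\qquad \xi_n\in\mathbb R^d,\qquad \sum_n|c_n|\le\Big(\frac65\Big)^2-1<\frac12 .$$
By the choice of $p$,
$$(2\pi)^{-d}\Big|\int_Dq\,u_1u_2\Big|=\Big|\hat q(p)+\sum_nc_n\,\hat q(p-\xi_n)\Big|\ge\frac M2 .$$

The same integral is controlled by the boundary data. Let $w\in H^2(D)$ solve $-\Delta w+v_2w=0$ with $w=u_1$ on $\partial D$. Then $z=u_1-w$ vanishes on $\partial D$ and satisfies $\Delta z-v_2z=qu_1$. Green's formula gives
$$\int_Dq\,u_1u_2=\int_D(u_2\Delta z-z\Delta u_2)=\int_{\partial D}u_2\,(\Phi_{v_1}-\Phi_{v_2})(u_1|_{\partial D}). \tag{5}$$
By (3), $|u_j|\le\frac65e^\rho$ on $\partial D$. So the right side of (5) has modulus at most $\frac{36}{25}|\partial D|\,e^{2\rho}\delta$. Since $2\rho=12S+|p|$, the two bounds together give
$$M\le C\,e^{|p|}\,\delta. \tag{6}$$

### Step 3. Fourier inversion

If $\delta=0$, then (6) gives $q=0$. For $\delta>0$ we have $M\le CL^{-m}$, by the following three cases.

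* If $\delta\ge1$, then $L\le\ln4$, and $M\le2K$ by (2).
* If $|p|\ge L/2$, then $M=|\hat q(p)|\le2K(L/2)^{-m}$ by (2).
* If $\delta<1$ and $|p|<L/2$, then $\delta\le4e^{-L}$, and (6) gives $M\le Ce^{-L/2}\le CL^{-m}$.

Therefore
$$\|q\|_{L^\infty}\le\int_{\mathbb R^d}|\hat q|\le\int_{|\xi|\le L}M\,d\xi+\int_{|\xi|>L}2K|\xi|^{-m}\,d\xi\le CL^{d-m}.$$
This proves the theorem. ∎

**Remark.** Smoothness entered only through (2). So the proof works for any real $m>d$ if (2) is taken as the hypothesis.

## 3. Complement: the exponent is optimal

This section is not needed for the proof of the theorem.

Mandache [8] showed that the exponent in (1) cannot exceed $m$ for complex potentials, or $m(2d-1)/d$ for real ones. Novikov [10] suggested that $m-d$ is almost optimal. We close the gap in the complex case. We follow Mandache's argument, which uses a potential with the angular factor $e^{in\theta}$, but we replace that factor by a concentrated packet of positive frequencies.

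**Proposition.** *Let $D$ be the unit ball, and let $d,m,N$ be as in the theorem. There are constants $c,C>0$ and complex-valued potentials $V_n\in C_c^\infty(D)$, $n\ge1$, such that $0$ is not a Dirichlet eigenvalue of $-\Delta+V_n$ and*
$$\|V_n\|_{m,1}\le N,\qquad \|V_n\|_{L^\infty}=c\,n^{-(m-d)},\qquad \|\Phi_{V_n}-\Phi_0\|_{L^\infty\to L^\infty}\le C2^{-n}.$$
*Consequently, $L^{-(m-d)}$ in (1) cannot be replaced by a function that is $o(L^{-(m-d)})$ as $L\to\infty$.*

*Proof.* Write $x=(r\cos\theta,r\sin\theta,x')$. Fix $\varphi\in C_c^\infty(\mathbb R^{d-1})$, supported in the ball of radius $1/16$, with $0\le\varphi\le1=\varphi(0)$. Put
$$s_n(\theta)=\frac1n\sum_{j=n}^{2n-1}e^{ij\theta},\qquad V_n=c\,n^{d-m}\,\varphi\big(n(r-\tfrac18),\,nx'\big)\,s_n(\theta)^2 .$$
Then $\|V_n\|_{L^\infty}=cn^{d-m}$. The support lies in the fixed compact set $\{r\ge1/16,\ |x|\le1/4\}$, on which the cylindrical coordinates are nonsingular.

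By Parseval's identity, the $a$-th derivative of $s_n$ has $L^2$ norm $O(n^{a-1/2})$. By Leibniz's rule and Cauchy–Schwarz, the $a$-th derivative of $s_n^2$ has $L^1$ norm $O(n^{a-1})$. Derivatives of order $b$ of the factor containing $\varphi$ have $L^1(dr\,dx')$ norm $O(n^{b-d+1})$. Hence $\|V_n\|_{m,1}\le C(d,m)\,c$.

Let $G$ be the inverse of $-\Delta$ on $L^2(D)$ with Dirichlet conditions. Fix $c$ so small that $C(d,m)\,c\le N$ and $c\|G\|\le1/2$. Then $0$ is not a Dirichlet eigenvalue of $-\Delta+V_n$, and the operator
$$A_n=\sum_{j\ge0}V_n(-GV_n)^j$$
has norm at most $2c$ on $L^2(D)$.

Let $f,g$ be smooth functions on $\partial D$, with harmonic extensions $h_f,h_g$. The solution for $V_n$ with boundary value $f$ is $\sum_{j\ge0}(-GV_n)^jh_f$. So Green's formula, as in (5), gives
$$\int_{\partial D}g\,(\Phi_{V_n}-\Phi_0)f=\int_Dh_g\,A_nh_f. \tag{7}$$
The right side depends only on the values of $h_f$ and $h_g$ on $\{|x|\le1/4\}$.

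The operator $G$ commutes with rotations, so it preserves each frequency in $\theta$. Multiplication by $V_n$ raises frequencies by at least $2n$. A polynomial of degree less than $n$ contains only frequencies greater than $-n$. Hence, for any two such polynomials $P$ and $Q$, the product $Q\,A_nP$ contains only positive frequencies, and
$$\int_DQ\,A_nP=0. \tag{8}$$

By the expansion of the Poisson kernel in zonal harmonics [2, Chapter 5], $h_f$ is a sum of homogeneous polynomials of degrees $\ell\ge0$, bounded respectively by $C(1+\ell)^{d-2}|x|^\ell\|f\|_{L^1}$. Let $P$ be the sum of the terms with $\ell<n$. On $\{|x|\le1/4\}$,
$$|h_f|+|P|\le C\|f\|_{L^1},\qquad |h_f-P|\le C2^{-n}\|f\|_{L^1}.$$
Choose $Q$ for $h_g$ in the same way. Subtracting (8) from (7) gives
$$\Big|\int_{\partial D}g\,(\Phi_{V_n}-\Phi_0)f\Big|\le C2^{-n}\|f\|_{L^1}\|g\|_{L^1}.$$
Thus $\Phi_{V_n}-\Phi_0$ has a kernel bounded by $C2^{-n}$, which gives the bound on its norm.

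Finally, for the pair $(V_n,0)$ and large $n$ we have $L\ge n/2$. Hence $\|V_n\|_{L^\infty}\ge c\,(2L)^{-(m-d)}$, while $L\to\infty$. ∎

We make no claim of optimality within the class of real-valued potentials.
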